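# How Much Reasoning Does Implementation Require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abreu–Matsushima mechanism implements almost any social goal up to an error $\varepsilon$, but it needs at least order $1/\varepsilon$ rounds of reasoning about rationality. We determine how many rounds are needed when the designer may use any finite mechanism. With complete information and three or more agents with distinct preferences, $O(\log(1/\varepsilon))$ rounds suffice for every social choice function. For strict preferences, the optimal number is either bounded or exactly logarithmic, and three elementary conditions decide which. With privately known preferences, the optimal worst-case rate is logarithmic when incentive constraints are strict and is $1/\varepsilon$ when they may bind. The last lower bound survives unlimited budget-balanced transfers. With such transfers, however, classic level-$2$ reasoning implements every incentive compatible rule for almost every anchor. Cognitive bounds and belief-driven bounds can therefore impose arbitrarily different costs on a designer.

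> "And there are some, I believe, who practise the fourth, fifth and higher degrees."
>
> J. M. Keynes, *The General Theory of Employment, Interest and Money*, Chapter 12.

## 1 Introduction

A mechanism that works by iterated dominance is useful only if its participants carry out the iterations. Abreu and Matsushima (1992a) showed that, with three or more agents and complete information, essentially every social choice function can be implemented in this way up to an error $\varepsilon$. Their mechanism divides the outcome into pieces, each small enough to be outweighed by an incentive of size $\varepsilon$, and settles one piece per round. It therefore takes at least order $1/\varepsilon$ rounds. Glazer and Rosenthal (1992) objected that agents would not follow such an argument. Is the long chain of reasoning a feature of this mechanism, or of the implementation problem itself?

Liu and Ziegler (2025) show that a question of this kind has two readings. An agent may stop because she can perform only $n$ rounds of reasoning, a *cognitive bound*. She may instead be a level-$k$ type who expects level-$(k-1)$ opponents, a *belief-driven bound*. They also show that if any lower level is deemed possible and the level-$0$ anchor is unknown, then only dominated actions can be ruled out. They leave mechanism design to future work. We ask how much more a designer must assume about each bound.

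Let $d_f(\varepsilon)$ be the smallest $n$ for which some finite mechanism yields an outcome within $\varepsilon$ of the social choice function $f$ at every $n$-rationalizable profile. Our results cover three cases.

- **Complete information.** With at least three agents, $d_f(\varepsilon)=O(\log(1/\varepsilon))$ for every $f$ (Theorem 1). This improves exponentially on Abreu and Matsushima, without transfers or additional assumptions. For strict preferences, Theorem 2 classifies every $f$: its depth is either bounded or $\Theta(\log(1/\varepsilon))$. The Borda rule can fall in the second class.
- **Private information.** Logarithmic depth suffices when incentive constraints are strict (Theorem 3), and it can be necessary. When they bind, every mechanism may need order $1/\varepsilon$ rounds. This happens with two agents, three outcomes, and independent private values (Theorem 4). Here the Abreu–Matsushima rate is optimal.
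- **Classic level-$k$.** With balanced transfers, one finite mechanism works for all levels $k\ge2$ and almost all anchors (Theorem 5). Theorem 4 allows the same transfers, so the gap between the two bounds is unbounded.

The speed-up rests on a simple observation. Incentives must be small at the final outcome, but they can be large while the agents' reports are inconsistent. We let the probability reserved for incentives grow geometrically with the inconsistency, so that each round can move the outcome further than the previous one. The logarithmic lower bounds show that growth cannot be faster than geometric. The linear lower bound shows that binding incentive constraints can prevent growth altogether.

These are results about rates. Our constants are large, and we do not propose the mechanisms for practical use. Under private information we obtain the optimal worst-case rates, not a classification of all rules.

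Section 2 defines the problem, and Section 3 sets up an incentive scheme used in the upper bounds. Sections 4, 5, and 6 treat the three cases in turn.

### 1.1 Related Literature and Contributions

The paper connects two literatures. The first studies *implementation by iterated dominance*. From Abreu and Matsushima (1992a, 1992b) we take the elicitation of preferences by a small lottery, the repeated ballots, and the fine for the first inconsistent vote. Sefton and Yavaş (1996) and Katok, Sefton, and Yavaş (2002) test such mechanisms experimentally. Two rounds are known to suffice under extra structure, such as separable environments (Arya, Glover, and Young, 1995) or separable punishments and a preference for honesty (Kartik, Tercieux, and Holden, 2014). Theorem 2 shows that no fixed number suffices in general.

We borrow three further ideas. Our domain assumption is the non-equivalent utilities condition of Abreu, Dutta, and Smith (1994). Kunimoto and Serrano (2011) show that identical preferences do obstruct implementation. The multiplicative stability condition in Lemma 2 resembles differential privacy, as used in mechanism design by McSherry and Talwar (2007) and Nissim, Smorodinsky, and Tennenholtz (2012). The appendix uses whistle-blowers in the manner of Maskin (1999).

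The second literature studies *design with bounded reasoning*. Saran (2016) and Börgers and Li (2019) characterize what can be done when only the lowest orders of reasoning are relied on. Chen, Micali, and Pass (2015) prove tight relations between orders of rationality and auction revenue, for benchmarks defined by higher-order beliefs about valuations. We hold the goal and the information fixed, and ask how the necessary depth varies with accuracy.

De Clippel, Saran, and Serrano (2019) show that a version of strict incentive compatibility is necessary for implementation at all positive levels, and give sufficiency results for truthful, uniform, and atomless anchors. Kneeland (2022) also studies level-$k$ design. Theorem 5 gives up level $1$ and exactness, and covers almost all anchors with one finite mechanism. Brandenburger, Friedenberg, and Kneeland (2020) and Liu and Ziegler (2025, 2026) exhibit games in which level-based reasoning, across all anchors, excludes rationalizable actions. Our separation concerns all mechanisms for a given goal.

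## 2 The Primitive Object: An Implementation Problem

### 2.1 Notation

There are $N\ge2$ agents and a finite set $A$ of alternatives. Lotteries are vectors in $\mathbb R^A$, alternatives are identified with degenerate lotteries, and $e$ is the uniform lottery. We write $\|\cdot\|$ for the Euclidean norm and $\operatorname{dist}$ for total variation distance. Throughout, $0<\varepsilon\le1/2$.

Agents maximize expected utility and are never indifferent among all alternatives. We may thus represent a *preference* by a vector $u\in\mathbb R^A$ with $\sum_a u(a)=0$ and $\|u\|=1$. For lotteries $x,x'$,
$$|u\cdot(x-x')|\le\|x-x'\|\le2\operatorname{dist}(x,x')\le2 .$$

### 2.2 The Environment

A *state* is a preference profile $\theta=(\theta_1,\dots,\theta_N)$ in a finite set $\Theta$. Let $\Theta_i$ be the set of $i$'s possible preferences. We maintain the following assumption.

**(NEU).** $\theta_i\ne\theta_j$ for every $\theta\in\Theta$ and all $i\neq j$.

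This holds whenever each agent can be punished without harming the others, as Abreu and Matsushima assume. Define
$$\gamma:=\min\Big\{1-u\cdot u' : u,u'\in\textstyle\bigcup_i\Theta_i,\ u\ne u'\Big\}\in(0,2],\qquad \varphi:=\frac{\gamma^2}{4N^2}.$$

A *social choice function* is a map $f:\Theta\to\Delta(A)$. Under *complete information*, each agent's type is the state, which is common knowledge. Under *private information*, $\Theta=\prod_i\Theta_i$, agent $i$'s type is $\theta_i$, and each type has a commonly known belief over $\Theta_{-i}$. These beliefs need not be independent or come from a common prior.

### 2.3 Rationalizability and Depth

A *mechanism* consists of finite message sets $M_i$ and a map $g:\prod_iM_i\to\Delta(A)$. A *conjecture* of a type is a distribution over the other agents' types and messages whose marginal on types is her belief.

For a type $t_i$, put $R_i^0(t_i):=M_i$. Let $R_i^{n+1}(t_i)$ be the set of her best replies to conjectures under which every type $t_j$ of every other agent plays in $R_j^n(t_j)$. This is iterated strict dominance. The sets are nonempty and decrease to a nonempty limit $R_i^\infty(t_i)$. We write $R^n(\theta)$ for their product in state $\theta$.

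The mechanism *$\varepsilon$-implements $f$ at depth $n$* if
$$\operatorname{dist}(g(m),f(\theta))\le\varepsilon\quad\text{for all }\theta\in\Theta\text{ and }m\in R^n(\theta).$$
The *depth* $d_f(\varepsilon)$ is the least $n$ for which such a mechanism exists.

Only Theorems 4 and 5 involve money. A mechanism *with balanced transfers* also specifies payments that sum to zero at each message profile. Each type's payoff is then a fixed representation of her preference plus the money she receives. We require transfers of absolute value at most $\varepsilon$ at the predicted profiles, and leave them unrestricted elsewhere.

### 2.4 Classic Level-$k$

An *anchor* $p$ assigns a mixed message to each type of each agent. The set $L_i^1[p](t_i)$ consists of the best replies to $p_{-i}$. The set $L_i^{k+1}[p](t_i)$ consists of the best replies to conjectures under which the others play in their level-$k$ sets. By induction, $L_i^k[p](t_i)\subseteq R_i^k(t_i)$.

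For two-player games of complete information, Liu and Ziegler (2025, Theorem 1) show that a level-$k$ type with cognitive depth $n$ has behavior $R_i^n$ if $n<k$, and $L_i^k[p]$ if $n\ge k$. We use this only for interpretation. An upper bound $d$ on depth covers every agent with $\min\{k,n\}\ge d$, whatever her anchor. A lower bound concerns agents whose cognitive bound binds.

## 3 The Derived Game With Ballots

In the mechanisms for Theorems 1–3, agent $i$ sends a *declaration* $q_i\in\Theta_i$ and casts a vote on each of $K$ ordered *ballots*. Each vote is classified as a *hit* or a *miss* by comparing it with the declarations.

Let $n_j$ be the number of $j$'s misses. Let $F$ be the set of agents who miss on the first ballot that contains a miss. Define
$$h:=\sum_jq_j-\frac{\gamma}{4N}\bigg[\frac1{|F|}\sum_{j\in F}q_j+\frac1K\sum_jn_jq_j\bigg],$$
where the average over $F$ is zero if nobody misses. The coordinates of $h$ sum to zero. The bracket has norm at most $N+1$, so $\|h\|\le2N$. We will add a positive multiple of $h$ to the outcome.

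**Lemma 1.** *Let the state be $\theta$.*

1. *Replacing a false declaration $q_i$ by $\theta_i$ strictly raises $\theta_i\cdot h$.*
2. *Suppose $q=\theta$, nobody misses before ballot $\ell$, and $i$ misses on ballot $\ell$. Turning that miss into a hit strictly raises $\theta_i\cdot h$. The increase exceeds $\varphi$ if another agent also misses on ballot $\ell$.*

*Proof.* In part 1, the first sum contributes a gain of at least $\gamma$. The second term contributes a loss of at most $2(N+1)\gamma/(4N)<\gamma$.

In part 2, the fall in $n_i$ gives a strict gain. Consider the average of $\theta_i\cdot\theta_j$ over $j\in F$. If $F=\{i\}$, it equals $1$ and cannot rise. Otherwise $F$ becomes $F\setminus\{i\}$. By (NEU), each remaining term is at most $1-\gamma$, so the average falls by at least $\gamma/|F|\ge\gamma/N$. This gives a further gain of at least $\varphi$. ∎

## 4 Complete Information

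Throughout this section, information is complete and $N\ge3$.

**Theorem 1 (Logarithmic Depth).** *For every social choice function $f$,*
$$d_f(\varepsilon)\le4+144\,|A|\,N^3\gamma^{-2}\log(1/\varepsilon).$$

The mechanism leaves each agent a single message after this many rounds, and the outcome is $(1-\varepsilon)f(\theta)+\varepsilon e$.

The proof rests on the next lemma. A lottery that gives every alternative probability at least $r$ leaves room for incentives of size $r$. So any rule for aggregating ballots can be enforced, provided that one ballot moves the outcome by only a small fraction of the room available *at that outcome*. The auxiliary messages $s_i$ are needed only in the appendix. Put $\eta:=\varphi/(9N)$.

**Lemma 2.** *Let $S=\prod_iS_i$ be finite, let $K\ge1/\eta$, and let $X:\Theta^K\times S\to\Delta(A)$. Suppose that $r(y,s):=\min_aX(y,s)(a)$ is always positive, and that*
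$$\|X(y',s)-X(y,s)\|\le\eta\,r(y,s)\tag{1}$$
*whenever $y$ and $y'$ differ in one coordinate. Then there is a mechanism with $M_i=\Theta_i\times\Theta^K\times S_i$ that has the following properties in every state $\theta$. Every message in $R_i^{K+1}(\theta)$ has the form $(\theta_i,(\theta,\dots,\theta),s_i)$, and a profile of messages of this form yields $X((\theta,\dots,\theta),s)$.*

*Proof.* A vote is a hit if it equals the declared profile $q$. Let $y^\ell$ be the state named by a strict majority on ballot $\ell$, or a fixed default state if there is none. Define
$$\tilde h:=h-\frac1K\sum_{\ell}\sum_jy_j^\ell,\qquad g:=X(y,s)+\frac{r(y,s)}{3N}\,\tilde h .$$
The coordinates of $\tilde h$ sum to zero and $\|\tilde h\|\le3N$, so $g$ is a lottery. When all declarations and votes are truthful, $\tilde h=0$.

Declarations affect neither $y$ nor $s$. By Lemma 1, false declarations are eliminated in round 1.

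Now suppose that all messages surviving round $\ell$ have true declarations and hit on all ballots before $\ell$. Take such a message of $i$ that misses on ballot $\ell$, and correct that vote. Fix surviving messages of the others. If they all hit on ballot $\ell$, they form a strict majority. Then $y$ does not change, and $i$ strictly gains by Lemma 1.

Otherwise, with primes denoting the new values,
$$g'-g=(X'-X)+\frac{r'-r}{3N}\tilde h'+\frac r{3N}(\tilde h'-\tilde h).$$
By (1), both $\|X'-X\|$ and $|r'-r|$ are at most $\eta r$. Lemma 1 gives
$$\theta_i\cdot(g'-g)\ge-2\eta r+\frac r{3N}\Big(\varphi-\frac{2N}K\Big)\ge\frac{\eta r}3>0 .$$
Hence misses on ballot $\ell$ are eliminated in round $\ell+1$. ∎

*Proof of Theorem 1.* Let $S$ be a singleton, and set
$$\kappa:=\frac\eta{|A|},\qquad D^*:=\Big\lceil\frac{\log(1/\varepsilon)}{\log(1+\kappa)}\Big\rceil,\qquad K:=2D^*+1 .$$
Then $K\ge2\log2/\kappa\ge1/\eta$. For $y\in\Theta^K$, let $\hat y$ be a most frequent entry, and let $D(y)$ be the number of entries different from $\hat y$. Define
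$$\rho(y):=\min\{1,\varepsilon(1+\kappa)^{D(y)}\},\qquad X(y):=(1-\rho(y))f(\hat y)+\rho(y)e .$$
Thus $r(y)\ge\rho(y)/|A|>0$.

Let $y$ and $y'$ differ in one coordinate. Then $|D(y)-D(y')|\le1$, so $|\rho(y')-\rho(y)|\le\kappa\rho(y)$. If both values of $\rho$ are $1$, then $X(y)=X(y')$. Otherwise one of the two sequences has $D\le D^*-1$. Its most frequent entry is then a strict majority in both sequences. Since $\|f(\hat y)-e\|\le1$,
$$\|X(y')-X(y)\|\le\kappa\rho(y)\le\eta\,r(y).$$

Lemma 2 applies, and $X(\theta,\dots,\theta)=(1-\varepsilon)f(\theta)+\varepsilon e$. Therefore $d_f(\varepsilon)\le2D^*+2$. The stated bound follows from $\log(1+\kappa)\ge\kappa/2$. ∎

### 4.1 A Dichotomy

Can a particular $f$ be implemented faster? Assume now that each preference has a unique best and a unique worst alternative, as is the case for strict preferences. Define the *quorum*
$$Q(\theta):=\{i: f(\theta)\text{ is not }i\text{'s worst alternative at }\theta\}.$$
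Consider the following conditions, imposed on all $\theta,\theta'$ with $f(\theta)\ne f(\theta')$.

**(B1).** For some $i\in Q(\theta')$, $f(\theta')$ is not $i$'s best alternative at $\theta$.

**(B2).** $Q(\theta)\cap Q(\theta')\ne\emptyset$.

**(B3).** If $Q(\theta')=\{i\}$, then $\theta_i\cdot f(\theta)\ge\theta_i\cdot f(\theta')$.

**Theorem 2 (Dichotomy).** *If $f$ satisfies (B1)–(B3), then $\sup_\varepsilon d_f(\varepsilon)<\infty$. Otherwise $d_f(\varepsilon)=\Theta(\log(1/\varepsilon))$ as $\varepsilon\to0$.*

The conditions simplify when $f$ never selects anyone's worst alternative. In that case depth is bounded if and only if $f$ selects an alternative in its range whenever everyone ranks it first. Without that restriction, even an efficient rule may require unbounded depth.

**Example 1.** There are three voters and four alternatives. At $\theta'$ the rankings are $abcd$, $acdb$, and $dbca$. At $\theta$ they are $abcd$, $abdc$, and $bcda$. The unique Borda winner is $a$ at $\theta'$ and $b$ at $\theta$. Here $Q(\theta')=\{1,2\}$, and both voters rank $a$ first at $\theta$, so (B1) fails. On any domain covered by Theorem 2 that contains these states, the Borda rule has depth $\Theta(\log(1/\varepsilon))$. ◇

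We prove the lower bound here. Appendix A constructs the mechanisms of bounded depth.

*Proof of Theorem 2 when a condition fails.* Choose $\Lambda\ge2$ such that
$$\max_{b\ne a}|u(b)-u(a)|\le\Lambda\min_{b\ne a}|u(b)-u(a)|$$
whenever $u$ is a possible preference and $a$ is its best or worst alternative. Consider a change of lottery that an agent weakly prefers. If $a$ is her best alternative, the probability of not obtaining $a$ rises by a factor of at most $\Lambda$. If $a$ is her worst, that probability falls by a factor of at most $\Lambda$.

Let a mechanism $\varepsilon$-implement $f$ at depth $n$. Fix a state $\theta$, a set $J$ of agents, and a profile $m$ with $m_j\in R_j^\infty(\theta)$ for $j\notin J$. Let the members of $J$ take turns switching to a best reply at $\theta$, for $n$ passes. After $\ell$ passes the profile lies in $R^\ell(\theta)$. So the final profile $m^*$ lies in $R^n(\theta)$, and
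$$\operatorname{dist}(g(m^*),a)\le\Lambda^{nN}\operatorname{dist}(g(m),a)\quad\text{if $a$ is best for all of $J$,}\tag{2}$$
$$\operatorname{dist}(g(m),a)\le\Lambda^{nN}\operatorname{dist}(g(m^*),a)\quad\text{if $a$ is worst for all of $J$.}\tag{3}$$

For each $\theta$, fix $m^\theta\in R^\infty(\theta)$, and put $\varepsilon':=\Lambda^{nN}\varepsilon$. Then
$$\operatorname{dist}(g(m),f(\theta))\le\varepsilon'\quad\text{whenever $m$ agrees with $m^\theta$ on $Q(\theta)$.}\tag{4}$$
This is immediate if $Q(\theta)$ contains everyone. Otherwise it follows from (3), with $J$ the complement of $Q(\theta)$.

Take a pair $\theta,\theta'$ at which a condition fails.

**Case 1: (B2) fails.** Some profile agrees with $m^\theta$ on $Q(\theta)$ and with $m^{\theta'}$ on $Q(\theta')$. By (4), $\operatorname{dist}(f(\theta),f(\theta'))\le2\varepsilon'$.

**Case 2: (B1) fails and (B2) holds.** Then $f(\theta')$ is an alternative that is best at $\theta$ for all of $Q(\theta')$. Let $m$ agree with $m^{\theta'}$ on $Q(\theta')$ and with $m^\theta$ elsewhere. By (4) and (2), $\operatorname{dist}(f(\theta),f(\theta'))\le\varepsilon+\Lambda^{nN}\varepsilon'$.

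**Case 3: (B3) fails.** A best reply of $i$ to $m_{-i}^\theta$ at $\theta$ is rationalizable, and is at least as good as $m_i^{\theta'}$. By (4), $0<\theta_i\cdot(f(\theta')-f(\theta))\le2\varepsilon+2\varepsilon'$.

In each case, $4\Lambda^{2nN}\varepsilon$ is at least a positive constant that depends only on $f$ and the environment. Hence $n=\Omega(\log(1/\varepsilon))$. Theorem 1 gives the matching upper bound. ∎

## 5 Private Information

Under private information, a majority can no longer overrule a single liar, and incentive constraints matter. Call $\theta_i$ and $\theta_i'$ *equivalent* if $f(\theta_i,\cdot)=f(\theta_i',\cdot)$. For nonconstant $f$, define the *slack*
$$\sigma:=\min\ \mathbb E\big[\theta_i\cdot\big(f(\theta_i,\theta_{-i})-f(\theta_i',\theta_{-i})\big)\,\big|\,\theta_i\big],$$
where the minimum is over agents $i$ and inequivalent pairs $\theta_i,\theta_i'$. Bayesian incentive compatibility means $\sigma\ge0$. The condition $\sigma>0$ is the strict-if-responsive incentive compatibility of de Clippel, Saran, and Serrano (2019).

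**Theorem 3 (Strict Incentives).** *There is a constant $C$, depending only on $N$, $|A|$, and $\gamma$, such that*
$$d_f(\varepsilon)\le C/\varepsilon\quad\text{if }\sigma\ge0,\qquad\qquad d_f(\varepsilon)\le C\sigma^{-2}\log(1/\varepsilon)\quad\text{if }\sigma>0 .$$

The first bound is the Abreu–Matsushima rate, which our construction recovers. For the second, an agent whose votes are inconsistent must post a *stake*, which enlarges the room for incentives. Each corrected lie earns her enough to pay for the next increase in the stake.

*Proof.* Set $c:=\sigma/7$, $\beta:=c/N$, and $\kappa:=\varphi/(8N|A|)$. Define $W_0:=0$ and
$$W_\ell:=\min\big\{1,\ W_{\ell-1}+\kappa(\varepsilon+c\beta W_{\ell-1}/2)\big\},\qquad w_\ell:=W_\ell-W_{\ell-1}.$$
Let $K$ be the first index with $W_K=1$. Clearly $K\le\lceil1/(\kappa\varepsilon)\rceil$. Before step $K$, the quantity $\varepsilon+c\beta W_\ell/2$ grows by the factor $1+\kappa c\beta/2$ at each step. Hence $K=O(\sigma^{-2}\log(1/\varepsilon))$ if $\sigma>0$. It suffices to implement $f$ at depth $K+2$.

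**The mechanism.** Agent $i$ sends a declaration $q_i$, votes $v_i^1,\dots,v_i^K$, and a stake $b_i\in\{\beta W_0,\dots,\beta W_K\}$. Each vote is an equivalence class of her own types, and is a hit if it contains $q_i$. Messages must satisfy
$$v_i^\ell\ne v_i^{\ell+1}\ \Longrightarrow\ b_i\ge\beta W_\ell.\tag{5}$$
An agent with only one class must choose $b_i=0$. Note that $\sum_jb_j\le c<1$.

For a profile $v$ of classes, let $f_j(v_{-j})$ be the average of $f(\cdot,v_{-j})$ over $j$'s classes. Define
$$Y(v,b):=\Big(1-\sum_jb_j\Big)f(v)+\sum_jb_j\big[(1-c)f_j(v_{-j})+ce\big],$$
$$r:=\varepsilon+\frac c2\sum_jb_j,\qquad g:=(1-\varepsilon)\sum_\ell w_\ell Y(v^\ell,b)+\varepsilon e+\frac{r}{2N|A|}\,h .$$
The first two terms of $g$ give each alternative probability at least $r/|A|$, so $g$ is a lottery.

**Round 1.** Declarations enter only through $h$. By Lemma 1, false declarations are eliminated.

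**Round $\ell+1$, for $1\le\ell\le K$.** Suppose all surviving messages have true declarations and hit before ballot $\ell$. Take a surviving message of type $\theta_i$ that misses on ballot $\ell$. By (5), $b_i\ge\beta W_{\ell-1}$. Hence $w_\ell\le\kappa r$, whatever the others send.

Correct the vote and replace the stake by $\max\{b_i,\beta W_\ell\}$. The new message satisfies (5), and the stake rises by at most $\beta w_\ell$. Fix the others' types and surviving messages, and let
$$\Delta:=\theta_i\cdot\big(f(\theta_i,v_{-i}^\ell)-f(v^\ell)\big).$$
At the old stakes, correcting the vote raises $\theta_i\cdot Y(v^\ell,b)$ by at least $\Delta-4c$. The higher stake lowers the value of each $Y$ by at most $2cw_\ell$. The change in $r$, evaluated at the new vector $h'$, costs at most $c\beta w_\ell/2\le(1-\varepsilon)cw_\ell$. Since $7c=\sigma$, the total gain is at least
$$(1-\varepsilon)w_\ell(\Delta-\sigma)+\frac r{2N|A|}\,\theta_i\cdot(h'-h).\tag{6}$$

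Put $\psi(\theta_{-i}):=\theta_i\cdot\big(f(\theta)-f(v_i^\ell,\theta_{-i})\big)$. If all others hit on ballot $\ell$, then $\Delta=\psi$, and the last term in (6) is positive. Otherwise $\Delta\ge\psi-4$, and by Lemma 1 the last term exceeds $r\varphi/(2N|A|)=4\kappa r\ge4w_\ell$.

In both cases the gain strictly exceeds $(1-\varepsilon)w_\ell(\psi-\sigma)$, which has nonnegative expectation. So the message is eliminated.

**Round $K+2$.** All declarations and votes are now truthful. Suppose $b_i>0$. Then $\sigma>0$ and $i$ has at least two classes, so
$$\mathbb E\big[\theta_i\cdot(f(\theta)-f_i(\theta_{-i}))\,\big|\,\theta_i\big]\ge\sigma/2 .$$
Setting $b_i=0$ is permitted and leaves $h$ unchanged. Its expected gain is at least
$$b_i\big[(1-\varepsilon)(\sigma/2-2c)-c/2\big]\ge b_i(1-\varepsilon)(\sigma/2-3c)>0 .$$
So all surviving stakes are zero, and the outcome is $(1-\varepsilon)f(\theta)$ plus $\varepsilon$ times a lottery. ∎

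The logarithm cannot be removed, even when types are independent.

**Example 2.** Two agents both rank $a$ first. Independently and with equal probability, each ranks either $b$ or $c$ second. Choose cardinal utilities that satisfy (NEU). Let $f$ select the common second choice if there is one, and $a$ otherwise. Then $\sigma>0$.

Suppose a mechanism $\varepsilon$-implements $f$ at depth $n$. Take rationalizable messages $m_1,m_2$ of two types who disagree, and let every type of $i$ send $m_i$. The ex ante probability of not obtaining $a$ is at most $\varepsilon$. Now let the agents take $2n$ alternating turns, with all types of the mover switching to best replies. Each turn multiplies this probability by at most $\Lambda$, defined as in Section 4.1. The final strategies are $n$-rationalizable, so $\Lambda^{2n}\varepsilon\ge1/2-\varepsilon$. ◇

### 5.1 Binding Incentive Constraints

Consider the following *arbitration problem*. There are two agents and three alternatives: agent 1 wins, agent 2 wins, or there is an impasse. An agent receives $1$ from winning, $-1$ from losing, and $-t_i$ from an impasse. The types $t_1,t_2$ are independent and uniform on $\{1,2,3\}$.

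Let $\chi(1)=0$, $\chi(2)=1$, and $\chi(3)=-1$. The rule $f$ never selects an impasse, and lets agent 1 win with probability $(1+\chi(t_1)\chi(t_2))/2$. It is ex post efficient. Every report wins with probability $1/2$ against a truthful opponent, so $\sigma=0$.

**Theorem 4 (Linear Lower Bound).** *In the arbitration problem, let $\varepsilon\le1/30$. If a mechanism, with or without balanced transfers, $\varepsilon$-implements $f$ at depth $d$, then $d\ge1/(4000\,\varepsilon)$. In particular, $d_f(\varepsilon)=\Theta(1/\varepsilon)$.*

Apart from impasses, the game is zero-sum and payoffs do not depend on types. The proof follows a sequence of improving messages from a lie to the truth. Impasses remain of order $\varepsilon$ along the entire sequence, and this limits the progress of each round to order $\varepsilon$.

*Proof.* For a message profile, let $z$ be the probability of an impasse. Let $x$ be agent 1's winning probability, minus agent 2's, plus the transfer from 2 to 1. Extend both bilinearly to mixed messages. With $x_1:=x$ and $x_2:=-x$, type $t$ of agent $i$ has payoff $x_i-tz$. In statements about agent $i$, we list her message first and call her opponent $j$.

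On $R^d(t_1,t_2)$ we have
$$|x-\chi(t_1)\chi(t_2)|\le3\varepsilon\quad\text{and}\quad0\le z\le\varepsilon.\tag{7}$$

Fix a mixed Bayesian Nash equilibrium $(m_i(t))_{i,t}$, and let $\bar m_i:=\frac13\sum_tm_i(t)$. Equilibrium messages are rationalizable. By (7), any type of $i$ who sends any $m_i(s)$ against $\bar m_j$ receives a payoff in $[-6\varepsilon,3\varepsilon]$. By the equilibrium property, no message gives any type more than $3\varepsilon$ against $\bar m_j$.

**Step 1: Improving sequences.** Call a mixed message of $j$ *$n$-admissible* if it equals $\frac13\sum_t\nu_t$ with $\nu_t\in\Delta(R_j^n(t))$. These sets are polytopes and decrease in $n$. Against each $n$-admissible $\nu$, type $t$ of agent $i$ has a best reply in $R_i^{n+1}(t)$.

Fix any mixed message $\alpha$, and apply the minimax theorem to type $t$'s payoff gain over $\alpha$. It yields a single element of $\Delta(R_i^{n+1}(t))$ that is at least as good as $\alpha$ against every $n$-admissible $\nu$.

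Start with the lies $\alpha_i^0(2):=m_i(3)$ and $\alpha_i^0(3):=m_i(2)$. For $t\in\{2,3\}$, choose $\alpha_i^{n+1}(t)\in\Delta(R_i^{n+1}(t))$ to improve on $\alpha_i^n(t)$ in this sense. Define
$$P_i^n(t):=\bar m_i+\tfrac13\big(\alpha_i^n(t)-m_i(t)\big),\qquad t\in\{2,3\}.$$
Each $P_i^n(t)$ is $n$-admissible, and $P_i^0(2)+P_i^0(3)=2\bar m_i$.

Let $\ell\le n$, and let $\nu$ be $p$-admissible for some $p\ge n-1$. Type $t$ weakly prefers $P_i^n(t)$ to $P_i^\ell(t)$ against $\nu$. Since $2\le t\le3$ and $z\ge0$,
$$(x_i-2z)\big(P_i^n(t),\nu\big)\ \ge\ (x_i-3z)\big(P_i^\ell(t),\nu\big).\tag{8}$$

**Step 2: Play against the equilibrium.** The distribution $\bar m_j$ is $n$-admissible for all $n$. Thus, at the profile $(\alpha_i^n(t),\bar m_j)$, we have $x_i-tz\ge-6\varepsilon$. Type 1 could send the same message, so $x_i-z\le3\varepsilon$. As $t\ge2$, it follows that $z\le9\varepsilon$ and $|x|\le12\varepsilon$.

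These bounds also hold for equilibrium messages. By linearity they hold at $(P_i^n(t),\bar m_j)$, for both agents and all $n$.

**Step 3: Play between the sequences.** Put $\delta:=78\varepsilon$. Take $\ell=0$ and $\nu=P_j^p(s)$ in (8), where $p\ge n-1$ and $s\in\{2,3\}$. Summing over $t$ and using Step 2 for agent $j$ gives
$$\sum_{t\in\{2,3\}}(x_i-2z)\big(P_i^n(t),P_j^p(s)\big)\ \ge\ 2\,(x_i-3z)\big(\bar m_i,P_j^p(s)\big)\ \ge\ -\delta.\tag{9}$$

For $|n-p|\le1$, consider the $2\times2$ array with rows $P_1^n(2),P_1^n(3)$ and columns $P_2^p(2),P_2^p(3)$. By (9), each column sum of $x-2z$ and each row sum of $-x-2z$ is at least $-\delta$. Adding these four inequalities cancels $x$, so
$$\text{every entry of $z$ is at most }\delta.\tag{10}$$
Also, each row sum of $x$ is at most $\delta$, while the column inequalities show that the total of $x$ is at least $-2\delta$. Therefore
$$\text{every row sum of $x$ lies in }[-3\delta,\delta].\tag{11}$$
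Neither bound grows with $n$.

**Step 4: Progress per round.** Let $\xi(n,p):=x(P_1^n(2),P_2^p(2))$, the upper left entry. By (8) for agent 1 and (10),
$$\xi(n+1,n)\ge\xi(n,n)-3\delta .$$
Next pass from the array $(n+1,n)$ to the array $(n+1,n+1)$. By (8) for agent 2 and (10), the upper right entry of $x$ rises by at most $3\delta$. By (11), the first row sum falls by at most $4\delta$. Hence
$$\xi(n+1,n+1)\ge\xi(n+1,n)-7\delta\ge\xi(n,n)-10\delta .$$

Since $P_i^0(2)=\frac13m_i(1)+\frac23m_i(3)$, (7) gives $\xi(0,0)\ge4/9-3\varepsilon$. Since $P_i^d(2)$ is $d$-admissible and $\chi$ has mean zero, (7) gives $\xi(d,d)\le3\varepsilon$. Thus $780\,\varepsilon d\ge4/9-6\varepsilon$, which implies the claimed bound. Theorem 3 supplies the matching upper bound. ∎

## 6 Level-$k$ Implementation

Theorem 4 concerns agents who may hold any conjecture consistent with their depth. A classic level-$k$ agent has a sharper conjecture. The designer can use this fact without knowing what the conjecture is.

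**Theorem 5 (Level 2 Suffices).** *Under private information, let $f$ be Bayesian incentive compatible. For every $\varepsilon$, there are a finite mechanism with balanced transfers and a set $\mathcal P$ of anchors with the following properties.*

1. *$\mathcal P$ is relatively open, has full Lebesgue measure, and contains every anchor with rational probabilities.*
2. *Suppose each agent $i$ plays in $L_i^{k_i}[p^i](\theta_i)$ for some $k_i\ge2$ and $p^i\in\mathcal P$. Then the outcome is within $\varepsilon$ of $f(\theta)$, and no transfers are made.*

In particular, $\mathcal P$ contains the uniform anchor and all pure anchors. Together with Theorem 4, this separates the two bounds on reasoning.

**Corollary 1.** *In the arbitration problem with balanced transfers, classic levels $k\ge2$ suffice for every accuracy $\varepsilon$ and almost every anchor, whereas the required cognitive depth is $\Theta(1/\varepsilon)$.*

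*Proof of Theorem 5.* Let $B$ exceed every utility difference between alternatives. We will choose an integer $H$ and a fee rate $\zeta>0$. Agent $i$ sends:

- a declaration $q_i\in\Theta_i$ and a report $v_i\in\Theta_i$;
- a number $\ell_i$, equal to $0$ if $v_i=q_i$ and in $\{1,\dots,H\}$ otherwise;
- a guess $G_i(j,\theta_j)\in\{1,\dots,H\}$ for each $j\ne i$ and each $\theta_j\in\Theta_j$.

Agent $i$ *catches* $j$ if $G_i(j,q_j)=\ell_j$. A caught agent pays $B$ to each agent who catches her, and her report is replaced by her declaration. Agent $i$ also pays $\zeta\ell_i$ to agent $i+1$, modulo $N$. With $\hat v$ the reports after replacement, the lottery is
$$(1-\varepsilon)f(\hat v)+\varepsilon\Big(e+\frac1{N|A|}\sum_jq_j\Big).$$
Call a message *honest* if $q_i=v_i=\theta_i$. Honest profiles give the required outcome and no transfers.

**Step 1: False declarations are dominated.** Define $i$'s *gross payoff* as what she would receive if she were never caught and paid no fee. By the choice of $B$, her actual payoff is at most her gross payoff minus her fee.

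Replace a false declaration by the true one, keeping the report and the guesses. If the report is false, draw $\ell_i$ uniformly from $\{1,\dots,H\}$, and otherwise set $\ell_i=0$. The gross payoff rises by at least some $\Gamma>0$ that does not depend on $H$ or $\zeta$.

The expected number of agents who catch her is now at most $N/H$. Her expected payoff therefore falls short of the new gross payoff by at most $2BN/H+\zeta H$. Choose $H$ large. For all sufficiently small $\zeta$, this shortfall is less than $\Gamma$, and false declarations are strictly dominated.

**Step 2: Sharp conjectures induce honesty.** Suppose $i$ believes that each type of each opponent declares truthfully and uses one particular number. If that number is positive and the type has positive probability, guessing it is strictly better than not guessing it. Doing so earns $B$ when the type occurs, which exceeds any loss in the lottery, and changes nothing otherwise.

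At a best reply, therefore, $\hat v_{-i}=\theta_{-i}$ with probability one, and $q_i=\theta_i$ by Step 1. By incentive compatibility, a false report cannot raise her expected gross payoff. It also incurs a positive fee. So every best reply is honest.

**Step 3: Choice of the fee.** Fix a type and two messages with numbers $\ell\ne\ell'$. Their payoff difference against an anchor $p$ is $\Phi(p)-\zeta(\ell-\ell')$, where $\Phi$ is a polynomial that does not depend on $\zeta$. There are finitely many such differences and countably many rational anchors. Choose $\zeta$, small enough for Step 1, so that no difference vanishes at a rational anchor.

Let $\mathcal P$ be the set of anchors at which none vanishes. It is open and contains the rational anchors. Its complement is a finite union of zero sets of polynomials that are not identically zero on the space of anchors, so it is null.

For $p\in\mathcal P$, all level-$1$ messages of a given type use the same number, and they declare truthfully by Step 1. By Step 2, all level-$2$ messages are honest. Honest messages all use the number $0$, so Step 2 applies inductively at every higher level. ∎

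**Remark 1.** If level-$1$ ties are broken by a deterministic rule that higher levels anticipate, Step 3 is unnecessary and the conclusion holds for every anchor. In either version, the mechanism relies on a level-$2$ agent being sure of what level-$1$ agents do. Theorem 4 measures the cost of replacing this feature of the classic model by finite-order belief in rationality alone.

## A Mechanisms of Bounded Depth

This appendix completes the proof of Theorem 2. We first show that the designer may act as if she knew the state whenever the outcome has full support. We then use this freedom together with (B1)–(B3).

### A.1 State-Contingent Game Forms

Let $S=\prod_iS_i$ be finite, and let $G_\theta:S\to\Delta(A)$ for each $\theta$. Say that $G_\theta$ *reduces to $f(\theta)$* if there are nonempty product sets $S=S^0\supseteq\dots\supseteq S^J$ with two properties:

- $G_\theta=f(\theta)$ on $S^J$;
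- for each $s_i\in S_i^\ell\setminus S_i^{\ell+1}$, some $s_i'\in S_i^{\ell+1}$ is at least as good for $i$ at $\theta$ against every element of $S_{-i}^\ell$.

**Lemma 3.** *Suppose each $G_\theta$ reduces to $f(\theta)$. Suppose also that, for each $s$, the lottery $G_\theta(s)$ either is independent of $\theta$ or has full support for every $\theta$. Then $\sup_\varepsilon d_f(\varepsilon)<\infty$.*

*Proof.* By repeating sets, take the same $J\ge1$ in all states. Let $\tau_i^\theta(s_i)$ be the largest $\ell$ with $s_i\in S_i^\ell$ in the reduction for $\theta$. Define
$$\tilde G_\theta(s):=(1-\varepsilon)G_\theta(s)+\varepsilon\Big[e+\frac1{2NJ|A|}\sum_i\tau_i^\theta(s_i)\,\theta_i\Big],\qquad X(y,s):=\frac1K\sum_\ell\tilde G_{y^\ell}(s).$$
The bracket is a lottery with all probabilities at least $1/(2|A|)$. Each replacement in the reduction raises the mover's $\tau_i^\theta$, so under $\tilde G_\theta$ it is a strict improvement.

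Let $\delta\in(0,1/|A|]$ be a lower bound on the probabilities in those lotteries $G_\theta(s)$ that have full support. If $G_\theta(s)$ is independent of $\theta$, then $r(y,s)\ge\varepsilon\delta/2$, and changing one coordinate of $y$ moves $X$ by at most $2\varepsilon/K$. Otherwise $r(y,s)\ge\delta/2$, and the change is at most $2/K$.

Thus Lemma 2 applies with $K:=\lceil4/(\eta\delta)\rceil$, which does not depend on $\varepsilon$. After $K+1$ rounds the agents face $\tilde G_\theta$. After $J$ more rounds, $s\in S^J$, and the outcome is within $\varepsilon$ of $f(\theta)$. ∎

The next lemma lets two agents move the outcome between any two full-support lotteries by alternating improvements.

**Lemma 4.** *Let $u\ne u'$ be preferences, and let $x,x'$ be full-support lotteries. There is a sequence $x_0=x,x_1,x_2,\dots$ of full-support lotteries, eventually equal to $x'$, such that $x_{\ell+1}$ is at least as good as $x_\ell$ for $u$ when $\ell$ is even, and for $u'$ when $\ell$ is odd.*

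*Proof.* The vector $w:=u-u'$ satisfies $u\cdot w>0>u'\cdot w$. Choose $\alpha>0$ so that translating the segment $[x,x']$ by $\alpha w$ preserves full support. For $\ell<H$, set $x_{2\ell}:=x+(\ell/H)(x'-x)$ and $x_{2\ell+1}:=x_{2\ell}+\alpha w$. Let all later terms be $x'$. The conditions hold for $H$ large. ∎

### A.2 Sufficiency of (B1)–(B3)

A constant $f$ has depth zero, so suppose $f$ is not constant. By (B2), every quorum is nonempty. Let $\Theta^*:=\{\omega\in\Theta:|Q(\omega)|\ge2\}$.

**Messages.** A message $s_i$ consists of:

- a *proposal* $o_i\in f(\Theta)$;
- a *counter* $c_i^\omega\in\{0,\dots,C\}$ for each $\omega\in\Theta^*$, where $C$ is chosen below;
- optionally, one *override* from the set $\{f(\omega):Q(\omega)=\{i\}\}$.

Agent $i$ *endorses* $\omega\in\Theta^*$ if $o_i=f(\omega)$ and $c_i^\omega=0$. The state $\omega$ *passes* if all members of $Q(\omega)$ endorse it. By (B2), all overrides used at a profile coincide, and all states that pass have the same value of $f$.

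If an override is used, let $G_\theta(s)$ be that lottery. If none is used and some $\omega$ passes, let $G_\theta(s):=f(\omega)$. Otherwise $G_\theta(s)$ is a full-support *fallback*, defined next. The support condition of Lemma 3 therefore holds.

**Fallbacks.** Fix $\theta$. For $i\in Q(\theta)$, let $\underline x_i$ mix $i$'s worst alternative with $e$. Use the same positive weight on $e$ for all $i$, small enough that each $i$ prefers $f(\theta)$ to $\underline x_i$. Each $i$ also weakly prefers every $\underline x_j$ to $\underline x_i$.

List the states of $\Theta^*$ whose value under $f$ differs from $f(\theta)$ as $\omega^1,\dots,\omega^P$. By (B1), there are $i(p)\in Q(\omega^p)$ and a full-support lottery $x^p$ that $i(p)$ prefers to $f(\omega^p)$ at $\theta$. Choose a second agent $j(p)\in Q(\omega^p)\setminus\{i(p)\}$.

We define lotteries $E^{P+1}(o,c),\dots,E^1(o,c)$ by backward recursion. Let $E^{P+1}:=\underline x_i$, where $i$ is the lowest-numbered member of $Q(\theta)$ who does not endorse $\theta$. If there is no such member, or if $\theta\notin\Theta^*$, use $i=\min Q(\theta)$.

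For $p\le P$, fix a sequence as in Lemma 4 from $x^p$ to each possible value of $E^{p+1}$, with $u=\theta_{i(p)}$ and $u'=\theta_{j(p)}$. Let $E^p(o,c)$ be the term with index
$$\max\big\{c_{i(p)}^{\omega^p},\ c_{j(p)}^{\omega^p}\big\}$$
in the sequence that leads to $E^{p+1}(o,c)$. The fallback is $E^1$.

Each $E^p$ takes finitely many values even if counters are unbounded. Hence only finitely many sequences are used, over all $\theta$. Choose $C\ge1$ so that all of them are constant from index $C$ on. Note that $E^{p+1}$ does not depend on the counters for $\omega^1,\dots,\omega^p$.

It remains to show that $G_\theta$ reduces to $f(\theta)$.

**Step 1: Blocking the wrong states.** Treat $p=1,\dots,P$ in order, changing only counters for $\omega^p$. Inductively, $E^1=E^p$ on the remaining profiles.

First, $i(p)$ replaces the counter value $0$ by $1$. If an override is used or another state passes, the outcome does not change. Otherwise there are two cases.

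- If $\omega^p$ passed before the change, then $j(p)$'s counter is $0$. The new outcome is the term with index $1$, which $i(p)$ weakly prefers to $x^p$, and hence to $f(\omega^p)$.
- If $\omega^p$ did not pass, the index either stays fixed or moves from $0$ to $1$.

In each case $i(p)$ is weakly better off. From now on, $\omega^p$ cannot pass.

Next, for $\ell=1,\dots,C-1$, let the mover be $j(p)$ if $\ell$ is odd and $i(p)$ if $\ell$ is even. She replaces every counter value at most $\ell$ by $\ell+1$. Her partner's counter is already at least $\ell$, so the index either stays fixed or moves from $\ell$ to $\ell+1$. By Lemma 4, she is weakly better off.

At the end the index is $C$, so $E^1=E^{p+1}$. After all $P$ phases, the fallback is $E^{P+1}$, and only states with value $f(\theta)$ can pass.

**Step 2: Reaching $f(\theta)$ when $|Q(\theta)|\ge2$.** In increasing order, each $i\in Q(\theta)$ replaces any message that does not endorse $\theta$ by setting $o_i=f(\theta)$ and $c_i^\theta=0$.

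If an override is used, the outcome does not change. If some state passed before, it still passes. Otherwise the outcome moves from $\underline x_i$ to $f(\theta)$ or to some $\underline x_j$, which $i$ weakly prefers. After these steps, $\theta$ passes.

The agents then drop their overrides, one at a time. If another override remains in use, the outcome does not change. Otherwise it becomes $f(\theta)$, which the mover weakly prefers by (B3).

**Step 3: Reaching $f(\theta)$ when $Q(\theta)=\{i\}$.** In this case, after Step 1, agent $i$ switches to the override $f(\theta)$. Any override by another agent equals $f(\theta)$, by (B2). So the previous outcome was $f(\theta)$, the fallback $\underline x_i$, or one of $i$'s own overrides. She weakly prefers $f(\theta)$ to each of these, in the last case by (B3).

Thus every $G_\theta$ reduces to $f(\theta)$, and Lemma 3 completes the proof of Theorem 2. ∎
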